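# Guarding orthogonal art galleries with holes via 2-dominance of quadrangulation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of guarding an orthogonal polygon with $n$ vertices and $h$ holes by guards placed at vertices. Shermer conjectured that $\lfloor\frac{n+h}{4}\rfloor$ guards always suffice. This was known for $h\le2$, and for polygons having a quadrilateralization whose dual graph is a cactus. We prove the conjecture in full.

We reduce the geometric problem to a 2-dominance problem, in which every quadrilateral of a suitable quadrangulation graph must receive a guard from each of two classes. We show that:

1. there are always two vertex guard sets of total size at most $\frac{n+h}{2}$;
2. they can be computed in $O(n^2)$ time; and
3. $\lfloor\frac{5n-4}{16}\rfloor$ vertex guards suffice whatever the number of holes, which improves the bound $\lfloor\frac{17n-8}{52}\rfloor$.

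*Key words:* art gallery, orthogonal polygons, holes, vertex guards, 2-dominance, Shermer's conjecture

## 1 Introduction

Chvátal [2] proved that $\lfloor n/3\rfloor$ vertex guards suffice for every simple polygon with $n$ vertices, and Fisk [3] derived the same bound by coloring a triangulation. For orthogonal polygons, whose edges are axis-parallel, Kahn, Klawe and Kleitman [7] obtained the tight bound $\lfloor n/4\rfloor$ by coloring a convex quadrilateralization.

Holes obstruct these colorings. For orthogonal polygons with $h$ holes, tight bounds were nevertheless found for point guards by Hoffmann [5], and for mobile guards by Győri, Hoffmann, Kriegel and Shermer [4]. The case of vertex guards has been open since the 1980s. O'Rourke showed that $\lfloor\frac{n+2h}{4}\rfloor$ vertex guards suffice, and Shermer conjectured that $\lfloor\frac{n+h}{4}\rfloor$ do (see [10, Chapter 5] and [11, 12]). The conjectured bound is attained by combs when $h=0$, and by a polygon with $n=44$ and $h=4$ that needs 12 vertex guards [10, 12].

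Aggarwal [1] proved the conjecture for $h\le 2$. Żyliński [13] proved it for polygons that have a quadrilateralization whose dual graph is a cactus. Bounds independent of $h$ were given by Hoffmann and Kriegel [6] and by Michael and Pinciu [9]. Table 1 summarizes these results.

| Guard type | Holes | Upper bound | Reference |
|---|---|---|---|
| vertex | $h=0$ | $\lfloor n/4\rfloor$ | [7] |
| point | any | $\lfloor n/4\rfloor$ | [5] |
| mobile | any | $\lfloor(3n+4h+4)/16\rfloor$ | [4] |
| vertex | any | $\lfloor(n+2h)/4\rfloor$ | [10] |
| vertex | $h\le2$, or cactus dual | $\lfloor(n+h)/4\rfloor$ | [1, 13] |
| vertex | any | $\lfloor n/3\rfloor$, then $\lfloor(17n-8)/52\rfloor$ | [6, 9] |
| vertex | any | $\lfloor(n+h)/4\rfloor$ | *this paper* |
| vertex | any | $\lfloor(5n-4)/16\rfloor$ | *this paper* |

*Table 1: Guards sufficient for an orthogonal polygon with $n$ vertices, counting those of its $h$ holes.*

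In this paper we prove Shermer's conjecture in a stronger form.

**Theorem 1.** *Every orthogonal polygon with $n$ vertices and $h$ holes has two vertex guard sets $S_0,S_1$ with $|S_0|+|S_1|\le\frac{n+h}{2}$. In particular, $\lfloor\frac{n+h}{4}\rfloor$ vertex guards suffice.*

Our starting point is the paradigm of Karavelas [8], who guards curvilinear polygons without holes by *2-dominating* an auxiliary graph, so that every face has two guarded vertices. We ask that every quadrilateral have two guards of different classes. Without holes, this can be done with $n/2$ guards. Each hole adds one parity constraint, and the task is to satisfy all $h$ constraints with only $h/2$ extra guards. We do so by moving the conflicts that the constraints create along a sparse graph, until they meet in pairs.

Three further ingredients have precedents. Quadrilaterals spanned by facing edges go back to [7], linear equations modulo 2 on quadrilateral faces appear in [6], and pairs of guard sets obtained from a 2-coloring of the vertices appear in [9]. The proof below does not depend on results from these papers.

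Section 2 constructs the quadrangulation graph and states the 2-dominance problem. Section 3 proves two structural facts about the graph. Section 4 solves the 2-dominance problem. Section 5 returns to polygons and gives the algorithm. Section 6 lists open problems.

## 2 The quadrangulation graph

An orthogonal polygon $P$ is a closed connected region bounded by $h+1$ disjoint simple closed curves, each made of alternately horizontal and vertical edges. It has $n/2$ vertical edges and $r=n/2+2h-2$ reflex vertices. Until Section 5 we assume that no two vertical edges are collinear.

A horizontal edge is a *floor* if the interior of $P$ lies above it, and a *ceiling* otherwise. Left endpoints of floors and right endpoints of ceilings are colored *black*. All other vertices are *white*.

### 2.1 Cells, walls and quads

Extend each vertical edge beyond each of its reflex endpoints until it meets a horizontal edge. The extension is a *ray*. It runs from its *origin*, a reflex vertex, to its *foot*.

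The rays cut $P$ into $q$ rectangles, called *cells*. A vertical side of a cell is either a single ray, or a vertical edge together with its rays. Each ray is a side of exactly one cell, and the cell across the ray is strictly taller. Counting vertical sides gives
$$2q=r+n/2. \tag{1}$$

Order the cells by increasing height, breaking ties arbitrarily. The words *earlier* and *later* refer to this order.

Let $R$ be a cell, and let $f$ be the floor or the ceiling that bounds it. Among the cells along $f$, take the maximal consecutive run that contains $R$ and no earlier cell. The part of $f$ along this run is a *wall* of $R$. Thus $R$ has a floor wall and a ceiling wall. Each end of a wall is of one of two kinds.

- An *own end* is an endpoint of $f$. Its *label* is that vertex.
- A *ray end* is the foot of a ray that is a side of an earlier cell. Its *label* is the origin of the ray.

The *quad* $Q(R)$ is the abstract quadrilateral whose vertices are the four labels of the two walls. Its edges are the two walls, the *left side* joining the two left labels, and the *right side* joining the two right labels. Quads inherit the order of their cells.

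**Lemma 2.** *The lower left and upper right vertices of $Q(R)$ are black, the other two are white, and all four are distinct. Each of them lies, together with $R$, in an axis-parallel rectangle contained in $P$.*

*Proof.* For own ends the colors hold by definition. A ray end at the right of a floor wall is the foot of the left side of an earlier cell. The origin of that ray is the left endpoint of a ceiling, so it is white. The other three cases are symmetric. Vertices of equal color are distinct because one lies weakly to the left of $R$ and the other weakly to the right.

Every cell along a wall $w$ of $R$ is at least as tall as $R$. So the rectangle erected on $w$ with the height of $R$ lies in $P$. It contains $R$. It also contains both labels of $w$, because the ray at a ray end is no longer than the height of $R$. ∎

A side of $Q(R)$ is a *diagonal* if the corresponding side of $R$ is a ray. A wall is a *diagonal* if it is not a whole edge of $P$. All other edges of quads are *stubs*.

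Suppose that the left side of $R$ is a ray with origin $v$. Then $v$ is the own left end of one wall of $R$, and the foot lies on the other wall $w$. The cell across the ray is later than $R$, so $w$ continues to the left of the foot. We call this part of $w$ the *remainder* of the left side. Remainders of right sides are defined symmetrically.

**Lemma 3.** *Taking remainders is a bijection from diagonal sides to diagonal walls. It maps a side of a quad to a wall of a later quad with the same two vertices. The graph $D$ on the quads that joins each such pair is connected, has $r$ edges, and has cycle rank $h$.*

*Proof.* Let $s$ be the remainder of a side of $Q(R)$. All cells along $s$ are later than $R$. At each end of $s$ we find $R$, a cell earlier than $R$, or the end of the edge. Hence $s$ is a wall of the earliest cell along it. Its labels are the origin $v$ and a label of $w$, and these are the vertices of the side.

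Conversely, a diagonal wall $s$ is flanked by one or two earlier cells. Let $R$ be the last of them in the order. Then $R$ is shorter than its neighbor along $s$, so its side there is a ray, with remainder $s$. If there is a second flanking cell, its wall extends past $R$, so it does not produce $s$. This proves the bijection, and shows that $D$ has one edge for each ray.

By induction from the last cell to the first, every cell along a wall of $R$ is connected to $R$ in $D$. Indeed, the cells on either side of $R$ along that wall are the cells along a remainder. In particular, the two cells at any ray are connected in $D$, and so $D$ is connected. By (1), $r-q+1=h$. ∎

From now on we identify each diagonal side with its remainder. A diagonal is thus *a side of one quad and a wall of a later quad*. The quads, glued along their diagonals, form the *quadrangulation graph* of $P$. We shall not need the quads to tile $P$.

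### 2.2 2-dominating assignments

A *guard* is a pair $(v,i)$, where $v$ is a vertex and $i\in\{0,1\}$ is its *class*. A *2-dominating assignment* $G$ gives each quad $Q$ a set $G(Q)$ of guards at vertices of $Q$, with both classes present.

For a diagonal $d$, let $s(d)$ be the number of guards at vertices of $d$ that belong to the sets of both quads of $d$. The *excess* of $G$ is
$$\operatorname{exc}(G)=\sum_Q\bigl(|G(Q)|-2\bigr)+\sum_d\bigl(1-s(d)\bigr).$$

**Lemma 4.** *Let $G$ be a 2-dominating assignment, and let $S_i$ be the set of vertices that carry a guard of class $i$. Then $S_0$ and $S_1$ both guard $P$, and $|S_0|+|S_1|\le n/2+\operatorname{exc}(G)$.*

*Proof.* The first claim follows from Lemma 2.

Fix a vertex $v$. A quad containing $v$ has only one wall at $v$, so at most one diagonal at $v$ joins it to an earlier quad. The diagonals at $v$ therefore form a forest in $D$. It follows that the number of distinct guards is at most
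$$\sum_Q|G(Q)|-\sum_d s(d)=2q-r+\operatorname{exc}(G).$$
By (1), $2q-r=n/2$. ∎

Our goal is an assignment of excess at most $h/2$.

## 3 The link graph

We designate some edges of each quad as *ports*.

- A quad with four diagonals is a *cross*. All its edges are ports.
- A quad with at most one diagonal wall is *horizontal*. Its ports are its two sides.
- Every other quad is *vertical*. Its ports are its two walls, and at most one of its sides is a diagonal.

A horizontal or vertical quad has at most one diagonal that is not a port. If there is one, we call it the *base* and call the quad a *tee*. If a tee has base $xy$, its *port at $x$* is the port that contains $x$.

There are three kinds of diagonals.

- A *rung* is a port of both its quads.
- A *single base* is the base of one quad, its *host*, and a port of the other, its *client*.
- A *double base* is the base of both its quads.

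The nodes of the *link graph* $\Delta$ are the diagonals. Whenever a wall and a side of a quad are both diagonals, they are joined by a *link*, located at their common vertex. The links of a cross form a 4-cycle. Every other link joins the base of a tee to one of its ports. There are no parallel links, since two diagonals between the same two quads would both be sides of the earlier one.

Direct a link from the wall to the side if it is located at an own end of the wall. Otherwise direct it from the side to the wall. Call a diagonal a *cap* if, as a wall, it has two ray ends.

**Lemma 5.** *Every diagonal has at most one outgoing link. Hence each component of $\Delta$ contains at most one cycle, and that cycle is directed.*

*Proof.* Let $s$ be a side of $Q(R)$ and a wall of $Q(R')$. One end of $s$ is a ray end, labeled by an own end of a wall of $R$. A link of $Q(R)$ at this vertex enters $s$. The other end of $s$ is an end of the wall $w\supset s$ of $R$.

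If this second end is an own end, the only possible outgoing link is the one located there in $Q(R')$. If it is a ray end, then $s$ is a cap, and the only outgoing link goes to $w$ in $Q(R)$. ∎

Consider a link of a tee, located at $v$, between the base $b$ and a port $p$. For this link, the *safe vertex* of $p$ is $v$, and the *safe vertex* of $b$ is its vertex other than $v$.

Let $C$ be a cycle of $\Delta$ that is not the 4-cycle of a cross. By Lemma 5 its component meets no cross, so all its links lie in tees. A diagonal of $C$ is *turning* if it has the same safe vertex for both its links on $C$.

**Lemma 6.** *Every such cycle $C$ has a turning diagonal.*

*Proof.* Suppose not. For any link, the safe vertices of its two diagonals have opposite colors. So the safe vertex of the head has the same color for all links of $C$. A reflection in a vertical line exchanges the colors, so we may assume that this color is black. The location of each link of $C$ then has the following color.

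| | wall to side | side to wall |
|---|---|---|
| horizontal tee | black | white |
| vertical tee | white | black |

Order the diagonals by the cells of which they are walls. The outgoing link of a non-cap leads to a later diagonal. The outgoing link of a cap leads to an earlier diagonal that contains it. So $C$ contains both caps and non-caps.

Let $s$ be a non-cap on $C$, with own end $v$. A half-turn of the plane preserves the colors, so we may assume that $v$ is the left end of $s$. We claim that the next non-cap on $C$ also has its own end on the left, that this end is not to the right of $v$, and that it is strictly to the left of $v$ if caps intervene. Following the claim around $C$ gives a contradiction.

Let $s$ be a wall of $R$. Its successor $s'$ is the remainder of the left side of $Q(R)$, so the right end of $s'$ is a ray end. The left end of $s'$ is either $v$ or the left end of the other wall $w$ of $R$. In the latter case it lies strictly to the left of $v$. If $s'$ is not a cap, the claim holds.

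If $s'$ is a cap, then $w$ has a ray end. Both walls of $R$ are then diagonals, and $Q(R)$ is vertical. By the table $v$ is white, so $s$ is a ceiling wall and $s'$ lies on a floor.

The next non-cap $s''$ contains $s'$. The cycle enters $s''$ at its ray end and leaves at its own end, both within the quad of which $s''$ is a wall. This quad has two diagonal sides, so it is horizontal. By the table, the ray end of $s''$ has a white label. On a floor, this means that it is the right end. So the own end of $s''$ is on the left, and it lies strictly to the left of $v$. ∎

## 4 2-dominance of the quadrangulation graph

**Theorem 7.** *The quadrangulation graph has a 2-dominating assignment of excess at most $h/2$.*

The proof occupies this section. We shall *settle* the diagonals one at a time, while maintaining a system of equations for the classes of the guards.

### 4.1 Equations, coins and pins

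**Equations.** For each port $p$ of each quad $Q$, introduce an unknown $c(Q,p)\in\{0,1\}$. The unknowns are the nodes of a graph $\Gamma$. Each edge of $\Gamma$ either carries an equation or is *pending*. Initially the edges are as follows.

- Any two opposite ports of a quad are joined by a *straight edge*, which says that their unknowns differ.
- In each cross, one pair of adjacent ports is joined by a pending edge.
- Each diagonal $d$ has an edge $e_d$ between its two quads. In a quad where $d$ is a port, $e_d$ is attached to that port. In a quad where $d$ is the base, it is attached to either port. If $d$ is a rung, $e_d$ says that the two unknowns are equal. Otherwise $e_d$ is pending.

The edges inside each quad form a tree, and contracting these trees gives $D$. So $\Gamma$ has cycle rank $h$.

The equations are solvable. Indeed, a cycle of equations alternates between straight edges and rungs. Each rung joins a side to a wall, so the straight edges of the cycle alternate between pairs of sides and pairs of walls. Their number is therefore even.

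**Coins.** We change $\Gamma$ by two operations only.

- We may *delete* an edge. If it is not a bridge of the current graph, we earn one *coin*.
- We may *impose* an equation between two unknowns in different components of the current graph, adding it as an edge.

Pending edges count when we speak of bridges and components. Both operations preserve solvability. Imposing does not change the cycle rank, and earning a coin lowers it by one. So **at most $h$ coins are ever earned**. We shall pay two coins for each unit of excess.

**Posts and port guards.** A settled diagonal is normally either *broken* or given a *post*, which is one of its two vertices.

Let $p$ be a port of a quad $Q$ that is not a cross. Its *port guard* has class $c(Q,p)$. If $p$ has a post, the guard stands there. If $p$ is a stub or is broken, the guard stands at the vertex that $p$ shares with the base of $Q$, or at either vertex of $p$ if there is no base.

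For a tee $Q$ with base $xy$, write $Q_x$ for the guard of the port at $x$. That port is *tame* if $Q_x$ stands at $x$.

By default, $G(Q)$ consists of the two port guards of $Q$. These have different classes as long as the straight edge of $Q$ is present. Whenever we depart from the default, $G(Q)$ will still contain the port guards of all its posted ports.

To *tie* a base $d$ at its vertex $v$ is to give it the post $v$ and impose one equation. For a single base, the equation says that the host's port at $v$ and the client's port $d$ have equal unknowns. For a double base, it says that the two ports at $v$ have equal unknowns. If the tee ports at $v$ are tame, then $s(d)\ge1$.

Likewise, $s(d)\ge1$ for a posted rung between two quads that are not crosses. So such diagonals add nothing to the excess. A broken diagonal adds at most 1.

**Pins.** Consider a link between the base and a port of a tee. Whichever of the two is settled first may have to *pin* the link.

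- The port pins it unless the port is certain to be tame.
- The base pins it if the base needs the port to be tame.

Pinning places one coin on the link. The other diagonal collects this coin when its turn comes. It must then be broken, or take its safe vertex for this link as its post. A port that does so is tame, and a base that does so makes no use of that port. Note that a base may rely on the tameness of every settled port that has not pinned it.

### 4.2 Trees

**Lemma 8.** *Let $d$ be an unsettled diagonal that is not an edge of a cross and has at most one unsettled neighbor in $\Delta$. Then $d$ can be settled, with the coins it collects and earns paying for its excess and its pins.*

*Proof.* Let $k$ be the number of pins on $d$. Call the link to the unsettled neighbor, if there is one, the *open link*.

**Rule 1: $k\ge2$; or $k=1$, $d$ is a base, and $e_d$ is not a bridge.** Break $d$ and delete $e_d$. We hold at least two coins, and the excess is at most 1. No pin is needed.

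**Rule 2: $k\le1$, and $d$ is a rung or $e_d$ is a bridge.** If $k=1$, let $v$ be the safe vertex for the pinned link. If $k=0$, let $v$ be the safe vertex for the open link, or either vertex if there is none. Give $d$ the post $v$. If $d$ is a base, delete $e_d$ and tie $d$ at $v$.

Pin the open link if $v$ is not safe for it. This happens only when $k=1$, so we have the coin.

**Rule 3: $k=0$, $d$ is a base, and $e_d$ is not a bridge.** Delete $e_d$, earning a coin.

*(a) $d$ is a single base.* Pin the open link. Both ports of the host will then be tame, and they have different classes. Once the equations are solved, we give $d$ the post at which the host's port guard has the class of the client's port $d$. Then $s(d)\ge1$.

*(b) $d$ is a double base.* Let $Q$ and $Q'$ be its tees. Write $d=xy$, with the open link located at $x$. The two ports at $y$ are tame. Delete the straight edge of $Q$. The diagonal $d$ will need no post.

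If this deletion earns a second coin, set
$$G(Q)=\{(y,0),(y,1),Q_x\},\qquad G(Q')=\{(y,0),(y,1),Q'_x\}.$$
Then $s(d)\ge2$, so the excess is at most $1+1-1=1$. The ports at $x$ need not be tame, so no pin is needed.

Otherwise the straight edge was a bridge. The quads $Q$ and $Q'$ were connected before its deletion, so exactly one port of $Q$ is now separated from $Q'$. Say it is the port at $u$, and let $\{u,w\}=\{x,y\}$. Impose that the two ports at $u$ have equal unknowns, and set
$$G(Q')=\{Q'_x,Q'_y\},\qquad G(Q)=G(Q')\cup\{Q_w\}.$$
We need both ports of $Q'$, and the port of $Q$ at $u$, to be tame. If the open link leads to one of these, pin it with our coin. Then $Q_u=Q'_u$ and $s(d)\ge2$, so the excess is at most $1-1=0$. ∎

Working inward from the leaves, Lemma 8 settles every component of $\Delta$ that is a tree. In any other component, it settles everything except the unique cycle.

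### 4.3 Cycles

**Lemma 9.** *Let $C$ be a cycle of $\Delta$ that is not the 4-cycle of a cross, and suppose that the rest of its component is settled. Then the diagonals of $C$ can be settled, with the coins they collect and earn paying for their excess and their pins.*

*Proof.* It suffices to settle one diagonal of $C$, or two consecutive ones. What remains is a path, and Lemma 8 applies to it.

Call a diagonal of $C$ *crossing* if its two links on $C$ lie in different quads. Every turning diagonal is crossing, because the two links of one tee give its base different safe vertices.

The bases of the tees visited by $C$ lie on $C$ and are unsettled. So the straight edges of these tees are still present. Together with the edges $e_d$ of the crossing diagonals, they contain a cycle of $\Gamma$ through all those edges $e_d$. In particular, $e_d$ is not a bridge when $d$ is crossing.

**Case 1: some diagonal $d$ of $C$ has a pin.** Then $d$ has at least three links, so it is a base. Apply Rule 1 or Rule 2. Under Rule 2, $e_d$ is a bridge, so $d$ is not turning. Its post is then safe for one of its two links on $C$, and only the other must be pinned.

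In the remaining cases no diagonal of $C$ has a pin. By Lemma 6 there is a turning diagonal.

**Case 2: some rung is turning.** Give it its common safe vertex as its post.

**Case 3: some double base $d=xy$ is turning.** Its two links on $C$ are located at the same vertex, say $x$, one in each of its tees $Q,Q'$. Apply Rule 3(b).

The first alternative needs no pins. In the second alternative, the port of $Q$ at $x$ is still connected to $Q'$ in $\Gamma$, by way of $C$. Hence $u=y$, and only the link to the port of $Q'$ at $x$ must be pinned.

**Case 4: every turning diagonal is a single base.** Let $t$ be a turning diagonal, with host $Q$ and client $Q'$. The link of $t$ in $Q'$ lies on $C$, so $Q'$ is a tee and its base $b$ lies on $C$.

We may choose $t$ so that $b$ is not turning. Indeed, if $b$ is turning, it is a single base with host $Q'$, and we replace $t$ by $b$. A tee that is the client of a horizontal host is horizontal and earlier. A tee that is the client of a vertical host is vertical and later. So the replacements terminate.

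Write $t=xy$, where $x$ is the common vertex of $t$ and $b$. The safe vertex of $t$ on $C$ is $x$. Its other link on $C$ therefore leads to the port of $Q$ at $y$, and the port of $Q$ at $x$ is tame. Since $b$ is not turning, $x$ is the safe vertex of $b$ for its other link on $C$.

Let $Q''$ be the second quad of $b$. Let $\pi$ be the port $b$ of $Q''$ if $b$ is a single base, and the port of $Q''$ at $x$ if $b$ is a double base. In the latter case, a link between $b$ and $\pi$ cannot lie on $C$, because $x$ is not safe for it, and so $\pi$ is tame. In both cases, giving $b$ the post $x$ needs no pin and puts the guard $(x,c(Q'',\pi))$ in $G(Q'')$.

Let $g$ be the guard of the port of $Q'$ opposite to $t$. Delete $e_t$, earning a coin, and then delete $e_b$. There are three possibilities.

*(i) Deleting $e_b$ earns a second coin.* Give $b$ the post $x$, and set
$$G(Q)=\{(x,0),(x,1),Q_y\},\qquad G(Q')=\{(x,0),(x,1),g\}.$$
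Then $s(t)\ge2$ and $s(b)\ge1$. The excess is at most 1, and no pin is needed. The diagonal $t$ needs no post.

*(ii) $e_b$ was a bridge, and $Q$ is now separated from $c(Q'',\pi)$.* Impose that $Q_x$ has class $c(Q'',\pi)$. Give $b$ the post $x$, and pin the link from $t$ to the port of $Q$ at $y$. Set
$$G(Q)=\{Q_x,Q_y\},\qquad G(Q')=G(Q)\cup\{g\}.$$
Again $s(t)\ge2$, $s(b)\ge1$, and $t$ needs no post. The excess is at most 0.

*(iii) $e_b$ was a bridge, and $Q$ is now separated from $Q'$.* Tie $t$ at $x$, which needs no pin. This reconnects $Q'$ to $c(Q'',\pi)$. Now $b$ has no pins and one unsettled neighbor, its edge has been deleted, its two quads are connected, and we hold one coin. This is exactly the situation in Rule 3 after its first step. We settle $b$ by that rule. ∎

### 4.4 Crosses

**Lemma 10.** *Let $X$ be a cross, and suppose that all diagonals of its component, except the four edges of $X$, are settled. Then these four edges can be settled and $G(X)$ chosen, with the coins collected and earned paying for the excess.*

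*Proof.* By Lemma 5, no neighbor of $X$ is a cross. Each edge of $X$ is therefore a rung or a single base with client $X$.

First, as long as some edge $d$ of $X$ has two pins, or has one pin while $e_d$ is not a bridge, break $d$ and delete $e_d$. Each such step pays for itself. Afterward, let $p$ be the number of unbroken edges of $X$ that have a pin. We call these edges *pinned*. For each of them $e_d$ is a bridge, and we hold one coin.

An unbroken edge $d$ *offers* guards to $X$ as follows. A pinned edge offers a guard only at its safe vertex, and any other unbroken edge offers one at each of its vertices.

- If $d$ is a rung with second quad $N$, the guard offered at $v$ is $(v,c(N,d))$. Accepting it means giving $d$ the post $v$.
- If $d$ is a base with host $H$, the guard offered at $v$ is $H_v$. The port of $H$ at $v$ is tame.

If $G(X)$ contains a guard offered by $d$, then $s(d)\ge1$. A pinned edge always takes its safe vertex as its post.

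Call an unbroken, unpinned base *rich*. The two guards offered by a rich edge have different classes, and both belong to the set of its host.

**Case A: there is no rich edge.** For each pinned base $d$, replace the bridge $e_d$ by the equation saying that its offered guard has class $c(X,d)$. Now every unbroken edge $d$ offers guards of class $c(X,d)$.

Opposite ports of $X$ have different classes. So, in any solution, adjacent ports agree at exactly two opposite corners, and the classes at these two corners differ. Let $G(X)$ consist of the corresponding two guards. They stand either at the black corners or at the white corners. The only new excess is one unit for each pinned edge whose safe vertex has the other color.

If the pending edge of $X$ is a bridge, replace it by the equation that selects the majority color among the pinned edges. The excess is then at most $\lfloor p/2\rfloor$.

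Otherwise the pending edge lies on a cycle. This cycle leaves $X$ through two unpinned edges, so $p\le2$. There are two subcases.

- If $p=2$ and the two safe vertices have the same color, break one of the unpinned edges $d$ and delete $e_d$. This earns a coin and costs one unit of excess. The pending edge is now a bridge, and we select the common color.
- In every other case, delete the pending edge, so that we hold $p+1$ coins. Whichever color results, the excess is at most $\min(p,1)$.

**Case B: there is a rich edge.** Delete all edges of $\Gamma$ incident to unknowns of $X$. Group the unbroken edges of $X$ according to the component of $\Gamma$ that contains the unknowns of their offered guards. Put each broken edge in a group by itself, and let $\beta$ be the number of groups. The deletions earn $4-\beta$ coins, so we hold $p+4-\beta$. Each pinned edge is alone in its group.

A corner $v$ of $X$ can be *joined* if its two edges lie in different groups and neither is pinned with a safe vertex other than $v$. Joining it means imposing that the two guards offered at $v$ have the same class, and merging the two groups. No equation is needed if one of the edges is broken.

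Suppose that we join $j\le2$ corners, which are opposite if $j=2$. Let $G(X)$ contain one offered guard from each unbroken edge, using the common guard at each joined corner. Add the second guard of one rich edge. Then $G(X)$ has both classes and at most $5-j$ elements, and $s(d)\ge2$ for that rich edge $d$. The excess is at most $2-j$.

*(i) We hold at most one coin.* Then either $\beta=4$ and $p\le1$, or $\beta=3$ and $p=0$.

In the first situation, join both corners of one color, using the color of the safe vertex if $p=1$. In the second, choose a color such that the two edges in a common group do not meet at a corner of that color. Both corners of this color can then be joined in turn. In either situation the excess is at most 0.

*(ii) We hold at least two coins, and $\beta\ge2$.* It suffices to join one corner. If $p=0$, some two adjacent edges lie in different groups. If $p\ge1$, try the safe vertex of a pinned edge. This fails only if the next edge is pinned with its safe vertex at its far end, and in that case we try that vertex. The search stops at the latest when it reaches a rich edge. The excess is at most 1.

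*(iii) $\beta=1$.* We hold three coins, and no edge of $X$ is pinned or broken. Let $d=xy$ be a rich edge, with host $H$. Let $A$, $E$, $B$ be the other edges of $X$, in order, with $x\in A$ and $y\in B$. Delete the straight edge of $H$. We shall set
$$G(H)=\{(y,0),(y,1),H_x\},\qquad G(X)=\{(y,0),(y,1),g_A,g_E\},$$
where $g_A$ and $g_E$ are guards offered by $A$ and $E$. The set $G(X)$ also contains the guard that $B$ offers at $y$, and $s(d)\ge2$. The excess is thus at most $1+2-1=2$. If the deletion earned a fourth coin, this is paid for.

Otherwise the two ports of $H$ now lie in different components. Consider the sequence
$$\text{port of }H\text{ at }x,\quad A,\quad E,\quad B,\quad \text{port of }H\text{ at }y.$$
Some two consecutive terms have their unknowns in different components. Exchanging $x$ and $y$ if necessary, we may assume that they are among the first three terms. Impose that their guards at their common vertex have the same class, and use these guards in the sets above.

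Then either $g_A=H_x$, so that $s(d)\ge3$, or $g_A=g_E$, so that $|G(X)|\le3$. In both cases the excess is at most 1. ∎

*Proof of Theorem 7.* Settle the components of $\Delta$ one after another, using Lemmas 8, 9 and 10. The straight edge of a tee is deleted only when its base is settled. So the straight edges required at each step are present.

Finally, take any solution of the remaining equations. It determines the postponed posts and all the sets $G(Q)$. Every set contains both classes: either it is a default set whose straight edge is still present, or it was constructed explicitly with both classes. Each unit of excess has been paid for with two coins, and at most $h$ coins were earned. ∎

## 5 Orthogonal polygons with holes

*Proof of Theorem 1.* If no two vertical edges of $P$ are collinear, Lemma 4 and Theorem 7 give two vertex guard sets with
$$|S_0|+|S_1|\le \frac n2+\frac h2 .$$

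In general, let $P_\varepsilon$ be obtained from $P$ by shifting the $j$-th vertical edge horizontally by $j\varepsilon$, for every $j$. For all small $\varepsilon>0$, $P_\varepsilon$ is an orthogonal polygon with the same $n$ and $h$, and no two of its vertical edges are collinear. Our construction depends only on the heights of the horizontal edges and on the left-to-right order of the vertical edges. So we may use the same sets $S_0,S_1$ for all small $\varepsilon$.

Let $z$ be an interior point of $P$, and fix $i\in\{0,1\}$. Then $z\in P_\varepsilon$ for all small $\varepsilon$. Some fixed vertex of $S_i$ sees $z$ in $P_\varepsilon$ along a sequence $\varepsilon\to0$. Since $P$ is closed, this vertex sees $z$ in $P$. The region seen by $S_i$ is closed, so it is all of $P$.

The smaller of the two sets has at most $\lfloor\frac{n+h}{4}\rfloor$ elements. ∎

By Lemma 2 and the same limit argument, Theorem 1 also holds for *rectangular visibility*, in which two points see each other only if the axis-parallel rectangle they span lies in $P$.

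**Theorem 11.** *The sets $S_0$ and $S_1$ can be computed in $O(n^2)$ time.*

*Proof.* The perturbation amounts to breaking ties between abscissae. Each ray and each wall can be found by a linear scan. The graphs $\Delta$ and $\Gamma$ have size $O(n)$. Settling a diagonal takes a bounded number of connectivity tests in $\Gamma$, each in $O(n)$ time, and the starting point on each cycle is found in time linear in the length of the cycle. The final equations are solved by a graph traversal. ∎

Every boundary component has at least four vertices, so $h\le(n-4)/4$. Substituting this in Theorem 1 gives the following.

**Corollary 12.** *Every orthogonal polygon with $n$ vertices and any number of holes can be guarded by $\lfloor\frac{5n-4}{16}\rfloor$ vertex guards. In particular, a rectangle with $h$ rectangular holes can be guarded by $\lfloor\frac{5h}{4}\rfloor+1$ vertex guards.*

## 6 Discussion and open problems

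We have shown that $\lfloor\frac{n+h}{4}\rfloor$ vertex guards suffice for every orthogonal polygon with holes. The holes enter the argument only through the cycle rank of $D$. The geometry enters through Lemmas 5 and 6, which ensure that conflicts can be moved until they meet in pairs.

The bound is attained by the examples cited in Section 1, but we do not claim that it is attained for every pair $(n,h)$. Hoffmann conjectured that $\lfloor 2n/7\rfloor$ vertex guards always suffice (see [12]). Theorem 1 confirms this when $h\le n/7$. For larger $h$ the conjecture remains open, and Corollary 12 narrows the gap.

We also leave open whether the guard sets of Theorem 1 can be computed in $O(n\log n)$ time. Finally, it would be interesting to know whether this way of charging for holes applies to the triangulation graphs of [8], where edge and mobile guards for curvilinear polygons with holes are raised as an open direction.
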